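# A short proof of the weak reverse Hölder inequality for caloric measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genschaw and Hofmann proved that locally ample caloric measure satisfies a weak reverse Hölder inequality, with no connectivity assumption on the domain. We prove their theorem using the maximum principle and the Vitali covering lemma. The argument needs no Harnack chains, no Bourgain estimate and no real-variable self-improvement theorem. It also removes the time-backwards regularity hypothesis and gives an explicit exponent.

## 1. Introduction

Harmonic or caloric measure is *locally ample* if, from every pole, it gives definite mass to each set that fills most of the nearby boundary. David and Jerison [DJ] passed from this property to $A_\infty$ for harmonic measure in domains with Harnack chains. Bennewitz and Lewis [BL] removed the connectivity assumption and obtained a weak reverse Hölder inequality. Genschaw and Hofmann [GH] proved the parabolic analogue, which is Theorem A below.

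To my knowledge, theirs is the only previous proof of the parabolic theorem. It follows [BL] and has three parts.

1. A Bourgain-type lower bound for caloric measure is derived from Gaussian estimates and time-backwards regularity of the boundary.
2. The inequality $\omega(\Delta)\le\varepsilon\,\omega(2\Delta)+C_\varepsilon\,\omega(F)$ is proved for sets $F$ filling most of $2\Delta$. This uses about $1/\varepsilon$ nested cubes, Harnack chains along parabolas, and a case analysis to handle the time lag.
3. A real-variable lemma, adapted from [BL, Lemma 3.1], turns that inequality into the reverse Hölder inequality.

Prats [P] recently extended the lemma of [BL] to doubling measures, using a Whitney decomposition and a Calderón–Zygmund iteration.

**What is new.** We replace all three parts by one growth lemma (Lemma 3). It says that a small open set $U$ on the boundary has an enlargement $U^*$ with
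$$\sigma(U^*)\le C\,\sigma(U),\qquad \omega(U^*)\ge(1+\beta)\,\omega(U).$$
A set of very small surface measure can be enlarged many times inside $2\Delta$, so its caloric measure must be a very small fraction of $\omega(2\Delta)$.

Iterated enlargement is a classical device. Compare the "growing ink spots" of Krylov and Safonov [KS], and the nested sets in [CF] and [KKPT]. The idea of transferring a lower bound from a separating surface by the maximum principle is in [BL]. The new point is the choice of surface. Instead of the boundary of a cube, we use the surface on which the local density of $U$ crosses a fixed threshold. Ampleness applies directly at every point of this surface, so no Harnack inequality is needed and the time lag never appears.

## 2. Setting and statement

### Geometry

We use the definitions of [GH]. Write $X=(x,t)\in\mathbb R^n\times\mathbb R$ and $m=n+1$. The parabolic cube $Q_r(X)$ is the open ball of radius $r$ for the metric
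$$d(X,X')=\max\{|x_1-x_1'|,\dots,|x_n-x_n'|,|t-t'|^{1/2}\}.$$
Its open earlier and later halves are $Q_r^-(X)$ and $Q_r^+(X)$, and $aQ_r(X)=Q_{ar}(X)$.

Let $\Omega\subset\mathbb R^{n+1}$ be open, and let $T_{\min}$ and $T_{\max}$ be the infimum and supremum of $t$ on $\Omega$.

- A point $z\in\partial\Omega$ is *singular* if $\Omega\cap Q_\varepsilon(z)=Q_\varepsilon^-(z)$ for some $\varepsilon>0$.
- The *essential boundary* $\partial_e\Omega$ consists of the non-singular boundary points. We leave out the point at infinity, where all our boundary data vanish.
- The *quasi-lateral boundary* $\Sigma$ is obtained from $\partial\Omega$ by deleting the singular points at time $T_{\max}$, and the points $z$ at time $T_{\min}$ for which some $Q_\varepsilon^+(z)$ lies in $\Omega$.

Put $\Delta_r(z)=\Sigma\cap Q_r(z)$ and
$$\sigma(E)=\int_{\mathbb R}\mathcal H^{n-1}\{x:(x,t)\in E\cap\Sigma\}\,dt .$$
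We assume throughout that $\Sigma$ is Ahlfors–David regular: for some $M\ge1$,
$$M^{-1}r^m\le\sigma(\Delta_r(z))\le Mr^m\qquad(z\in\Sigma,\ 0<r<\operatorname{diam}\Omega).\tag{1}$$
Let $\delta(X)$ be the distance from $X$ to $\partial_e\Omega$. As in [GH], both $\delta$ and the diameter refer to the metric $|x-x'|+|t-t'|^{1/2}$, which is comparable to $d$ and at least as large.

Near a singular point, $\partial\Omega$ consists of singular points and lies in a single time slice, which is $\sigma$-null. Hence $\partial_e\Omega$ is closed, and by (1) no point of $\Sigma$ is singular. It follows that
$$\Sigma\ \text{ and }\ \partial_e\Omega\ \text{ coincide in }\{t>T_{\min}\}.\tag{2}$$

### Caloric and parabolic measure

Let $L=\partial_t-\operatorname{div}A(x,t)\nabla$, where $A$ is real, bounded, measurable and uniformly elliptic, but not necessarily symmetric. A *solution* is a continuous weak solution of $Lu=0$. The measures $\omega^X$, of mass at most $1$, are defined by
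$$u_f(X)=\int f\,d\omega^X,\qquad f\in C_c(\partial_e\Omega),$$
in either of the following situations.

**(a)** $L$ is the heat operator and $u_f$ is the Perron–Wiener–Brelot solution. Continuous data are resolutive in every open set [W, Chapter 8]. We also allow any other $L$ for which they are resolutive.

**(b)** The continuous Dirichlet problem for $L$ is solvable in $\Omega$, and $u_f$ is its solution. We use only that $u_f\to0$ at infinity, and that $u_f(X)\to f(z)$ as $X$ tends to $z\in\partial_e\Omega$ through times later than that of $z$.

Operators with $C^1$-Dini coefficients are included in [GH] by citing the Wiener criterion of [FGL] for the existence of $\omega^X$. Our proof applies to them under either construction. It is now known that (b) holds for every $L$ when the boundary is globally time-backwards regular [HHK].

Fix $K\ge2$ and $\theta,\beta\in(0,1)$. For $X\in\Omega$ put
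$$Q_X=Q_{K\delta(X)}(X),\qquad\Delta_X=\Sigma\cap Q_X.$$
We call $\omega^X$ *ample* if, for Borel sets $E\subset\Delta_X$,
$$\sigma(E)\ge(1-\theta)\,\sigma(\Delta_X)\quad\Longrightarrow\quad\omega^X(E)\ge\beta.$$

### The theorem

Here is the main theorem of [GH].

**Theorem A** (Genschaw–Hofmann). *Let $z_0=(x_0,t_0)\in\Sigma$ and $0<r<\sqrt{t_0-T_{\min}}/(8\sqrt n)$. Assume that $\omega^X$ is ample for every $X\in\Omega\cap Q_{2r}(z_0)$. Assume also time-backwards regularity: for some $b>0$, $\sigma(Q_s^-(z))\ge bs^m$ whenever $z\in\Sigma$ and $Q_s(z)\subset Q_{2r}(z_0)$.*

*Then there are $C,\gamma>0$ with the following property. For each $Y\in\Omega\setminus Q_{4r}(z_0)$, we have $\omega^Y\ll\sigma$ on $\Delta_r(z_0)$, and $h=d\omega^Y/d\sigma$ satisfies*
$$\Big(\rho^{-m}\int_{\Delta_\rho(z)}h^{1+\gamma}\,d\sigma\Big)^{1/(1+\gamma)}\le C\rho^{-m}\,\omega^Y(\Delta_{2\rho}(z))\tag{3}$$
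*whenever $z\in\Sigma$ and $Q_{2\rho}(z)\subset Q_r(z_0)$.*

We prove the following stronger statement. Set
$$\Lambda=7K\,(M^2/\theta)^{1/m},\qquad\gamma=\frac{\log(1+\beta)}{m\log\Lambda}.$$
Note that $\Lambda>2$ and $0<m\gamma<1$.

**Theorem 1.** *Let $z\in\Sigma$ and $Q_{2\rho}(z)\subset\{t>T_{\min}\}$. Assume that $\omega^X$ is ample for every $X\in\Omega\cap Q_{2\rho}(z)$. Then for every $Y\in\Omega\setminus Q_{2\rho}(z)$ and every Borel set $F\subset\Delta_\rho(z)$,*
$$\omega^Y(F)\le4\Big(\frac{\sigma(F)}{\rho^m}\Big)^{\gamma}\,\omega^Y(\Delta_{2\rho}(z)).\tag{4}$$
*Moreover, $\omega^Y\ll\sigma$ on $\Delta_\rho(z)$, and (3) holds with this $\gamma$ and with $C=C(\gamma,M)$.*

To deduce Theorem A, note that its restriction on $r$ gives $Q_{2r}(z_0)\subset\{t>T_{\min}\}$. Theorem 1 with $(z,\rho)=(z_0,r)$ gives absolute continuity on $\Delta_r(z_0)$. Applied to each $Q_{2\rho}(z)\subset Q_r(z_0)$, it gives (3). Time-backwards regularity is not used, and the constants depend on $L$ only through the ampleness constants.

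## 3. The maximum principle

We use two textbook facts about solutions; see [L, Chapter VI].

- *Bounded pointwise limits of solutions are solutions.* By a monotone class argument, $X\mapsto\omega^X(E)$ is therefore a solution for each bounded Borel set $E\subset\partial_e\Omega$.
- *The weak maximum principle.* Let $g\in C(\overline D)$ be a solution in a bounded open set $D\subset\{t<T'\}$. If $g\le c$ on $\partial D\cap\{t<T'\}$, then $g\le c$ in $D$.

The next lemma is the usual comparison principle for parabolic measure. We include a proof because $\Omega$ is a general open set.

**Lemma 2.** *Let $U$ be a bounded, relatively open subset of $\partial_e\Omega$. Let $v:\Omega\to[0,1]$ be continuous, a solution in $\{v<1\}$, and equal to $1$ near each point of $U$. Then $\omega^X(U)\le v(X)$ for all $X\in\Omega$.*

*Proof.* It suffices to show that $u=u_f\le v$ for each $f\in C_c(U)$ with $0\le f\le1$.

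Consider case (b). A singular point cannot be approached from $\Omega$ through later times. Hence $\limsup(u-v)\le0$ at every boundary point approached in that way, and also at infinity.

Suppose that the bounded open set $S=\{u-v>\varepsilon\}$ is nonempty for some $\varepsilon>0$, and let $T=\inf_S t$. Since $S\subset\{t>T\}$, the set $\overline S\cap\{t=T\}$ misses $\partial\Omega$. By compactness, there is $T'>T$ such that the nonempty set $D=S\cap\{t<T'\}$ has its closure in $\Omega$. In $D$ we have $v<1$, so $u-v$ is a solution there. It equals $\varepsilon$ on $\partial D\cap\{t<T'\}$ and exceeds $\varepsilon$ in $D$. This contradicts the weak maximum principle.

Now consider case (a). Let $B\Subset\Omega$ be a box, and let $g\in C(\overline B)$ be a solution with $g\le v$ on the parabolic boundary of $B$. Then $g\le1$, and the preceding argument with $(B,g)$ in place of $(\Omega,u)$ gives $g\le v$ in $B$. Thus $v$ is superparabolic. It is nonnegative and has lower limit at least $f$ on $\partial_e\Omega$. So it belongs to the Perron upper class of $f$, and $u\le v$. ∎

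## 4. The growth lemma

Fix $z,\rho,Y$ as in Theorem 1, and abbreviate $Q_R=Q_R(z)$ and $\Delta_R=\Delta_R(z)$. Since $Q_{2\rho}\subset\{t>T_{\min}\}$, we have $2\rho\le\operatorname{diam}\Omega$. Thus (1) applies to all radii less than $2\rho$.

If $X\in\Omega$ and $6Q_X\subset Q_{2\rho}$, then
$$\sigma(\Delta_X)\ge M^{-1}\delta(X)^m,\qquad\sigma(5Q_X)\le M(6K)^m\,\delta(X)^m.\tag{5}$$
Indeed, a point $\hat X\in\partial_e\Omega$ nearest to $X$ lies in $Q_X$, and hence in $\Sigma$ by (2). Now apply (1), using the inclusions $Q_{\delta(X)}(\hat X)\subset Q_X$ and $5Q_X\subset Q_{(5K+1)\delta(X)}(\hat X)$.

**Lemma 3.** *Let $R,\ell>0$ satisfy $R+\Lambda\ell\le2\rho$. Let $U\subset\Delta_R$ be relatively open in $\Sigma$, with $\sigma(U)\le\ell^m$. Then there is a relatively open set $U^*\subset\Delta_{R+\Lambda\ell}$ such that*
$$\sigma(U^*)\le(\Lambda\ell)^m\qquad\text{and}\qquad\omega^Y(U^*)\ge(1+\beta)\,\omega^Y(U).$$

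*Proof.* Define
$$V=\Big\{X\in\Omega:\ \sigma(U\cap Q_X)>\frac{\theta}{M}\,\delta(X)^m\Big\},\qquad U^*=U\cup\bigcup_{X\in V}\Delta_X .$$
Cubes are open and $\delta$ is continuous. So if $X_k\to X$ in $\Omega$, each point of $Q_X$ lies in $Q_{X_k}$ for all large $k$. Consequently $V$ is open, by Fatou's lemma, and
$$\Delta_X\subset U^*\qquad\text{for all }X\in\Omega\cap\overline V.\tag{6}$$

*Location.* If $X\in V$, then $Q_X$ meets $U\subset Q_R$. Also $\delta(X)^m<(M/\theta)\ell^m$, so $7K\delta(X)<\Lambda\ell$. Hence
$$6Q_X\subset Q_{R+\Lambda\ell}\subset Q_{2\rho}.$$
By passing to limits as above, this inclusion holds for all $X\in\Omega\cap\overline V$. Therefore $U^*\subset\Delta_{R+\Lambda\ell}$ and $Y\notin V$. Moreover, both (5) and ampleness hold at every point of $\Omega\cap\overline V$.

*Surface measure.* By the Vitali covering lemma, there are countably many $X_j\in V$ such that the cubes $Q_{X_j}$ are disjoint and the cubes $5Q_{X_j}$ cover $\bigcup_{X\in V}Q_X$. By (5) and the definition of $V$,
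$$\begin{aligned}
\sigma(U^*)&\le\sigma(U)+M(6K)^m\sum_j\delta(X_j)^m\\
&\le\sigma(U)+\frac{M^2(6K)^m}{\theta}\sum_j\sigma(U\cap Q_{X_j})\ \le\ \Lambda^m\sigma(U).
\end{aligned}$$

*Parabolic measure.* Consider the solution $w(X)=\omega^X(U^*\setminus U)$. If $X\in\Omega\cap\partial V$, then $X\notin V$, so by (5),
$$\sigma(U\cap\Delta_X)\le\frac\theta M\,\delta(X)^m\le\theta\,\sigma(\Delta_X).$$
Ampleness and (6) give
$$w(X)\ge\omega^X(\Delta_X\setminus U)\ge\beta\qquad\text{for all }X\in\Omega\cap\partial V.$$
It follows that the function
$$v=\begin{cases}1&\text{in }V,\\ \min\{1,\,w/\beta\}&\text{in }\Omega\setminus V\end{cases}$$
is continuous in $\Omega$. It is a solution in the open set $\{v<1\}$, where it equals $w/\beta$.

By (2), $U$ is relatively open in $\partial_e\Omega$. As $X\in\Omega$ tends to a point of $U$, the cube $6Q_X$ shrinks to that point. So eventually $6Q_X\subset Q_{2\rho}$ and $\Delta_X\subset U$. Then $X\in V$, by (5) and because $\theta<1$. Thus $v=1$ near each point of $U$.

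Lemma 2 now applies. Since $Y\notin V$, it gives
$$\beta\,\omega^Y(U)\le\beta\,v(Y)\le w(Y)=\omega^Y(U^*)-\omega^Y(U).\qquad∎$$

## 5. Proof of Theorem 1

*Proof of (4).* Let $F\subset\Delta_\rho$ be Borel and let $\ell>\sigma(F)^{1/m}$. By outer regularity, there is a relatively open set $U_0$ with $F\subset U_0\subset\Delta_\rho$ and $\sigma(U_0)\le\ell^m$.

Let $k\ge0$ be the least integer with $2\Lambda^{k+1}\ell>\rho$. Put $R_0=\rho$ and $R_j=R_{j-1}+\Lambda^j\ell$. If $k\ge1$, then $R_k\le\rho+2\Lambda^k\ell\le2\rho$. We may therefore apply Lemma 3 a total of $k$ times. For $1\le j\le k$ we obtain sets $U_j=U_{j-1}^*$ with
$$U_j\subset\Delta_{R_j},\qquad\sigma(U_j)\le(\Lambda^j\ell)^m,\qquad\omega^Y(U_j)\ge(1+\beta)^j\,\omega^Y(F).$$
Hence
$$\omega^Y(F)\le(1+\beta)^{-k}\,\omega^Y(\Delta_{2\rho}),$$
and this is trivially true when $k=0$. Since $1+\beta=\Lambda^{m\gamma}<2$ and $m\gamma<1$,
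$$(1+\beta)^{-k}\le2\,\Lambda^{-(k+1)m\gamma}\le2\,(2\ell/\rho)^{m\gamma}\le4\,(\ell/\rho)^{m\gamma}.$$
Letting $\ell\downarrow\sigma(F)^{1/m}$ proves (4). In particular, $\omega^Y\ll\sigma$ on $\Delta_\rho$.

*Proof of (3).* Let $h$ be the density on $\Delta_\rho$, and put $H=\rho^{-m}\omega^Y(\Delta_{2\rho})$. We may assume $H>0$. For $\lambda>0$ set
$$F_\lambda=\{\xi\in\Delta_\rho:h(\xi)>\lambda H\},\qquad s(\lambda)=\rho^{-m}\sigma(F_\lambda)\le M.$$
Chebyshev's inequality and (4) give
$$\lambda\,s(\lambda)\le\frac{\omega^Y(F_\lambda)}{\omega^Y(\Delta_{2\rho})}\le4\,s(\lambda)^\gamma,$$
so $s(\lambda)\le(4/\lambda)^{1/(1-\gamma)}$. Therefore
$$\rho^{-m}\int_{\Delta_\rho}\Big(\frac hH\Big)^{1+\gamma}d\sigma\le(1+\gamma)\int_0^\infty\lambda^\gamma\min\Big\{M,\ (4/\lambda)^{1/(1-\gamma)}\Big\}\,d\lambda.$$
The right side depends only on $\gamma$ and $M$. It is finite because $1/(1-\gamma)>1+\gamma$. This proves (3), and with it Theorem 1 and Theorem A. ∎

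## References

[BL] B. Bennewitz and J. L. Lewis, *On weak reverse Hölder inequalities for nondoubling harmonic measures*, Complex Var. Theory Appl. 49 (2004), 571–582.

[CF] R. R. Coifman and C. Fefferman, *Weighted norm inequalities for maximal functions and singular integrals*, Studia Math. 51 (1974), 241–250.

[DJ] G. David and D. Jerison, *Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals*, Indiana Univ. Math. J. 39 (1990), 831–845.

[FGL] E. B. Fabes, N. Garofalo and E. Lanconelli, *Wiener's criterion for divergence form parabolic operators with $C^1$-Dini continuous coefficients*, Duke Math. J. 59 (1989), 191–232.

[GH] A. Genschaw and S. Hofmann, *A weak reverse Hölder inequality for caloric measure*, J. Geom. Anal. 30 (2020), 1530–1564; arXiv:1809.10510.

[HHK] P. Hidalgo-Palencia, C. Hutcheson and J. Kasel, *The parabolic Dirichlet problem with continuous and Hölder boundary data, and rough coefficients*, arXiv:2510.04833.

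[KKPT] C. Kenig, H. Koch, J. Pipher and T. Toro, *A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations*, Adv. Math. 153 (2000), 231–298.

[KS] N. V. Krylov and M. V. Safonov, *A certain property of solutions of parabolic equations with measurable coefficients*, Math. USSR-Izv. 16 (1981), 151–164.

[L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[P] M. Prats, *Weak reverse Hölder inequalities for doubling measures on closed subsets of $\mathbb R^d$*, arXiv:2610.05320.

[W] N. A. Watson, *Introduction to Heat Potential Theory*, Math. Surveys Monogr. 182, Amer. Math. Soc., 2012.
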